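# Multidimensional magnetic Schrödinger operator. Fields of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the sharp remainder estimate $O(h^{1-d})$ in the magnetic Weyl formula for the $d$-dimensional Schrödinger operator, $d\ge4$, with an arbitrary magnetic field of intensity $\mu\lesssim h^{-1}$. The field may vanish, change rank and be resonant in any manner, and microhyperbolicity is not assumed. The estimate holds in the mean square over the energy and an added uniform electric field. After a typical $C^1$-small perturbation of the potential it holds at all bounded energies at once, up to a power of $|\log h|$.

## 0. Introduction

### 0.1. Preface

Our subject is the operator
$$
A=\sum_{j,k\le d}P_jg^{jk}(x)P_k+V(x),\qquad P_j=hD_j-\mu V_j(x),\qquad 0<h\le\tfrac12,\quad 0\le\mu\le ch^{-1},
\tag{0.1}
$$
with magnetic field $F_{jk}=\partial_kV_j-\partial_jV_k$. Let $\pm if_1,\dots,\pm if_r$, $f_j>0$, be the non-zero eigenvalues of $(g^{jk})(F_{kl})$. The number $r$ may depend on $x$ in any way.

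Denote by $e(x,y,\tau)$ the kernel of $1_{(-\infty,\tau]}(A)$. For constant $g^{jk},F_{jk},V$ in $\mathbb R^d$ we have $e(x,x,\tau)=h^{-d}\mathcal N^{\rm MW}$, where
$$
\mathcal N^{\rm MW}(x,\tau)=\frac{\omega_{d-2r}}{(2\pi)^{d-r}}(\mu h)^rf_1\cdots f_r\sqrt g\sum_{\alpha\in\mathbb Z_+^r}\Big(\tau-V-\mu h\sum_j(2\alpha_j+1)f_j\Big)_+^{\frac d2-r}.
\tag{0.2}
$$
Here $g=\det(g^{jk})^{-1}$ and $\omega_q$ is the volume of the unit ball in $\mathbb R^q$. For variable coefficients we study the remainder
$$
\mathsf R(\tau,V)=\int\big(e(x,x,\tau)-h^{-d}\mathcal N^{\rm MW}(x,\tau)\big)\psi(x)\,dx .
\tag{0.3}
$$

We prove that for $d\ge4$, for *every* field of class $C^{1,1}$ and all Lipschitz $g^{jk}$ and $V$,
$$
\Big(\iint_{|t|\le c,\ \tau\le c}|\mathsf R(\tau,V+t\cdot x)|^2\,d\tau\,dt\Big)^{1/2}\le Ch^{1-d}
\tag{0.4}
$$
uniformly in $\mu$ (Theorem 3.4). Further, for an explicit random $C^1$-small function $W_\omega$,
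$$
\sup_{\tau\le c}|\mathsf R(\tau,V+W_\omega)|\le Ch^{1-d}|\log h|^p
\tag{0.5}
$$
with probability $1-O(h^\infty)$ (Theorem 4.3). Both results also hold on closed manifolds, where they supply a remainder in Demailly's formula for a line bundle of arbitrary curvature.

In this class of operators (0.4) cannot be improved. Some freedom in $(\tau,V)$ is also necessary, since at exceptional values the remainder is as large as the principal part (Subsection 5.1).

### 0.2. Rank and resonances

The principal part (0.2) goes back to Demailly [De] and Colin de Verdière [CdV]. Demailly's theorem concerns $\mu h=1$ and allows any smooth field, but its remainder is $o(h^{-d})$.

Sharp remainders are due to Ivrii, and they depend on the structure of the field.

(i) For $2r=d$ and sufficiently smooth coefficients, [Iv1] gives $O(h^{1-d})$ under a microhyperbolicity condition, and $O(\mu^{-1}h^{1-d})$ under a version of it adapted to the resonances $f_i=f_j+f_k$. With no non-degeneracy condition the estimate there is $O(\mu h^{1-d})$, which has the order of the principal part when $\mu\asymp h^{-1}$.

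(ii) Fields of constant rank $2r<d$ are treated in [Iv2], where the sharp order is $h^{1-d}$.

(iii) A change of rank is treated for $d=2$ in [Iv3], and for the generic degeneration in $d=4$ in [Iv4]. The latter gives $O(\mu^{-1/2}h^{-3})$ under additional conditions.

These results are collected in [Iv5]. Among later works, Charles [Ch] describes gaps and clusters for non-degenerate fields, and Marinescu and Savale [MS] study low eigenvalues on surfaces for fields vanishing to finite order. We know of no earlier sharp remainder for fields of variable rank with $d\ge5$, or for arbitrary degenerations with $d=4$. We do not recover the additional negative powers of $\mu$ in (i) and (iii), which are false for general fields.

### 0.3. Dynamics and orthogonality

The sharp results above rest on canonical forms and on a description of the classical motion. Neither is available for an arbitrary field. For long times we use only the fact that the speed is bounded.

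Add $t\cdot x$ to the potential and write time as $h\sigma$. A particle starting in a cube with centre $y$ and side $\ell\ge h|\sigma|$ stays within $C\ell$ of $y$. As a function of $t$, the contribution of this cube to the trace of $e^{-i\sigma A}$ therefore has frequencies $-\sigma y+O(|\sigma|\ell)$. So different cubes are almost orthogonal in $L^2(dt)$, whatever the motion inside them. Together with positivity of the spectral measure, this gives an induction on scales from time $h^{1/2}$ to time $1$. For shorter times we compare $A$ with the constant-coefficient operator.

The orthogonality argument is akin to Kaufman's proof [Ka] of Marstrand's projection theorem. Averaging a remainder over parameters goes back to Kendall [Ke]; see [PT] for flat tori. That a random potential regularizes the density of states is an idea of Wegner [We].

### 0.4. Regularity assumptions

Let $M$ be a closed manifold of dimension $d\ge4$ with a smooth positive density, and let $X\subset M$ be open. We allow $X=M$, and regard a bounded domain of $\mathbb R^d$ as a subset of a large torus.

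The operator $A$ acts on sections of a Hermitian line bundle over $X$ with a unitary connection, which may depend on $h$ and $\mu$. It has the form (0.1) in unitary trivializations and in coordinates where the density is constant. It is defined by its quadratic form with the Dirichlet condition.

All coefficients are real, the symmetric matrix $g^{jk}$ is given on all of $M$, and the $V_j$ are locally Lipschitz. In a fixed finite atlas we assume
$$
c^{-1}\le(g^{jk})\le c,\qquad \|g^{jk}\|_{C^{0,1}}+\|V\|_{C^{0,1}}+\|F_{jk}\|_{C^{1,1}}\le c .
\tag{0.6}
$$
The function $\psi$ is bounded, measurable and compactly supported in $X$. Finally, $\Phi:M\to\mathbb R^n$ is a smooth map which is an immersion on $X$. For a domain of $\mathbb R^d$ one takes $\Phi(x)=x$.

Large constants $C$ and small constants $c_0$ depend only on $M,X,\psi,\Phi,c$ and on fixed auxiliary functions.

### 0.5. Plan of the paper

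Section 1 contains notation and standard facts. In Section 2 we freeze the coefficients for times up to $h^{1/2}$. Sections 3 and 4 are independent of each other and end with the main theorems, (0.4) and (0.5) respectively. Section 5 contains examples and problems.

## 1. Preliminary analysis

### 1.1. Framework

Cover $\operatorname{supp}\psi$ by the cubes $Q_0=[0,1)^d$ of finitely many charts $(-4,4)^d$, relatively compact in $X$, in which the density is constant and $\Phi$ is bi-Lipschitz. By linearity we may assume that $0\le\psi\le1$ and that $\psi$ vanishes outside one such cube $Q_0$. Let $\mathcal D_\ell$ be the set of its dyadic subcubes of side $\ell$.

In this chart we take the radial gauge, so that the $V_j$ are bounded in $C^{1,1}$. Multiplying them by a cutoff equal to $1$ on $[-3,3]^d$, we obtain operators $P_j$ on $\mathbb R^d$ whose field is still bounded in $C^{1,1}$.

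We may assume that $h$ is small. After shifting $V$ and $\tau$ by a constant, all real potentials below are non-negative. The diamagnetic inequality [HSU], the Trotter formula and the Gaussian bound for uniformly elliptic operators [SC] give, for complex potentials $|W|\le C$ and $0<s\le1$,
$$
|e^{-s(A+W)}(x,y)|\le C(h^2s)^{-d/2}\exp\big(-c_0\operatorname{dist}(x,y)^2/(h^2s)\big).
\tag{1.1}
$$

For $\Omega\subset Q_0$ define positive measures on $[0,\infty)$ by
$$
d\nu_\Omega=h^de^{-\tau}d_\tau\!\int_\Omega e(x,x,\tau)\psi\,dx,\qquad
d\nu^0_\Omega=e^{-\tau}d_\tau\!\int_\Omega\mathcal N^{\rm MW}(x,\tau)\psi\,dx .
$$
The index $Q_0$ is omitted. Throughout, $z=1+i\sigma$ and $\hat m(\sigma)=\int e^{-i\sigma\tau}dm(\tau)$. Then
$$
Z_\Omega:=\hat\nu_\Omega=h^d\operatorname{Tr}(\psi1_\Omega e^{-zA}),\qquad
Z^0_\Omega:=\hat\nu^0_\Omega=\int_\Omega\psi e^{-zV}\mathcal K\,dx,
$$
where
$$
\mathcal K=\sqrt g\,(4\pi z)^{-d/2}\prod_j\frac{z\mu hf_j}{\sinh(z\mu hf_j)} .
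\tag{1.2}
$$
Since $|\sinh zb|\ge\sinh b\ge b$ for $b>0$, we have $|\mathcal K|\le C$. By (1.1), and by (1.2) with $z$ replaced by $\frac12$,
$$
\int e^{\tau/2}(d\nu_\Omega+d\nu_\Omega^0)\le C|\Omega| .
\tag{1.3}
$$
The remainder is recovered from
$$
h^de^{-\tau}\mathsf R=\kappa*(\nu-\nu^0),\qquad \kappa(\tau)=e^{-\tau}1_{\tau\ge0},\qquad\hat\kappa=1/z .
\tag{1.4}
$$

### 1.2. Tauberian inequalities

For a finite complex measure $m$ and an interval $J$ of length $s$,
$$
\int_J|\hat m|^2d\sigma\le Cs\sum_{j\in\mathbb Z}|m|\big([j/s,(j+1)/s)\big)^2 .
\tag{1.5}
$$
This follows by majorizing $1_J$ by a Gaussian. If $m\ge0$, the Fejér kernel shows that the right-hand side is at most $C\int_{|\sigma|\le s}|\hat m|^2$. Hence
$$
\int_{|\sigma|\le Ks}|\hat m|^2d\sigma\le CK\int_{|\sigma|\le s}|\hat m|^2d\sigma\qquad(m\ge0,\ K\ge1).
\tag{1.6}
$$

From now on $S$ and $K$ belong to $\{1,2,4,\dots\}$. Fix $\hat\rho\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $\rho_S(\tau)=S\rho(S\tau)$, $\beta_1=\rho_1$, and $\beta_S=\rho_S-\rho_{S/2}$ for $S\ge2$. For $m\ge0$ let $[m]_S=S\sup m(I)$, the supremum being over intervals of length $1/S$. Then
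$$
\|\rho_S*m\|_\infty\asymp[m]_S,\qquad\|\beta_S*m\|_\infty\le C[m]_S,\qquad[m]_{KS}\le K[m]_S .
\tag{1.7}
$$
For the lower bound in the first relation, convolve $\rho_S*m$ with the Fejér kernel having spectrum $[-S,S]$.

### 1.3. Propagation

**Proposition 1.1.** *Let $A',A''$ be obtained from $A$ by adding bounded real potentials which coincide within distance $\ell$ of a cube $Q\subset Q_0$. Put $\mathcal T(f)=h^d|\operatorname{Tr}\psi1_Q(f(A')-f(A''))|$.*

*(i) For $f(\tau)=e^{-z\tau}$ we have $\mathcal T(f)\le C|z|^{1/2}\exp(-c_0\ell^2/(h|z|)^2)$.*

*(ii) For $f(\tau)=\phi(\tau)e^{-z\tau}$ with a fixed $\phi\in C_0^\infty$, and $\ell\ge Ch|z|$, we have $\mathcal T(f)\le C_N(h/\ell)^N$ for every $N$.*

*Proof.* We use the method of [CGT]. By finite speed of propagation, $\cos(s\sqrt{A'})1_Q=\cos(s\sqrt{A''})1_Q$ for $h|s|\le c_0\ell$. With $G(\xi)=f(\xi^2)$ this gives
$$
\|(f(A')-f(A''))1_Q\|+\|1_Q(f(A')-f(A''))\|\le C\int_{|s|\ge c_0\ell/h}|\hat G(s)|\,ds .
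$$
Write $f=f_1f_2$ and
$$
f(A')-f(A'')=(f_1(A')-f_1(A''))f_2(A')+f_1(A'')(f_2(A')-f_2(A'')).
$$
We apply the preceding bound to the two differences. For the choices below, the other factors have trace norm $O(h^{-d})$ by (1.1).

In (i) take $f_1=f_2=e^{-z\tau/2}$. Then $|\hat G_j(s)|\le C|z|^{-1/2}e^{-s^2/(2|z|^2)}$.

In (ii) take $f_1=f$, and $f_2\in C_0^\infty$ equal to $1$ on $\operatorname{supp}\phi$. Integration by parts gives $|\hat G_j(s)|\le C_N|s|^{-N}$ for $|s|\ge C|z|$. ∎

## 2. Short-range theory

### 2.1. Freezing the metric and the potential

**Proposition 2.1.** *Let $S\le4h^{-1/2}$ and $|\sigma|\le2S$. Let $Q\in\mathcal D_\ell$ have centre $y$, where $hS\le\ell<2hS$. For $t$ in a fixed ball of $\mathbb C^n$ put*
$$
B=A+t\cdot(\Phi-\Phi(y))\ \text{ on }X,\qquad B_0=\sum g^{jk}(y)P_jP_k+V(y)\ \text{ on }\mathbb R^d .
$$
*Then*
$$
h^d\big|\operatorname{Tr}\psi1_Qe^{-zB}1_Q-\operatorname{Tr}\psi1_Qe^{-zB_0}1_Q\big|\le ChS^2|Q| .
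$$

*Proof.* We use Davies' exponential weights [Da]. On each of the two spaces let $\varrho=\operatorname{dist}(\cdot,y)/\ell$. Write $T=O(m)$ if for every real $\alpha$ there is $\alpha'$, independent of the parameters, with
$$
\|e^{\alpha\varrho}Te^{-\alpha'\varrho}\|\le C_\alpha m .
$$
Write $T=O_2(m)$ if this holds in the Hilbert–Schmidt norm. Such bounds multiply under composition.

(a) Let $\frac16\le\operatorname{Re}\zeta\le\frac13$, $|\zeta|\le CS$, and $u(s)=e^{-s\zeta B}u(0)$. Take $\varphi=(\alpha+C_1(1-s))\varrho$. If $\mathfrak b$ is the form of $B$, then
$$
\tfrac12\tfrac d{ds}\|e^\varphi u\|^2=-C_1\|\varrho^{1/2}e^\varphi u\|^2-\operatorname{Re}\,\zeta\,\mathfrak b(u,e^{2\varphi}u).
$$
Since $S\ell\le32$, we have $|\zeta\,t\cdot(\Phi-\Phi(y))|\le C_1\varrho$ for a suitable $C_1$. Also $h|\zeta||\nabla\varphi|\le C_\alpha$. So the right-hand side is at most $-c_0\|e^\varphi Pu\|^2+C_\alpha\|e^\varphi u\|^2$, and
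$$
\sup_{0\le s\le1}\|e^{\alpha\varrho}u\|^2+\int_0^1\|e^{\alpha\varrho}Pu\|^2ds\le C_\alpha\|e^{(\alpha+C_1)\varrho}u(0)\|^2 .
\tag{2.1}
$$
The same holds for $B^*$ and for $B_0$. On $\mathbb R^d$ one first truncates the weight.

(b) Let $T=e^{-zB/3}$ and $T_0=e^{-zB_0/3}$. By (1.1) and $\ell\ge h$,
$$
\|e^{\alpha\varrho}e^{-B/6}e^{-(\alpha+1)\varrho}\|_{\rm HS}^2\le C_\alpha h^{-d}\!\int e^{-2\varrho}dx\le C_\alpha S^d .
$$
Together with (2.1) for $\zeta=z/3-1/6$, this gives $T=O_2(S^{d/2})$. Likewise $T_0=O_2(S^{d/2})$.

(c) Let $\eta\in C_0^\infty((-3,3)^d)$ equal $1$ on $[-2,2]^d$, and put $T_1=T\eta-\eta T_0$. For $u(s)=e^{-szB_0/3}u_0$ and $v(s)=(e^{-(1-s)zB/3})^*v_0$, Duhamel's formula reads
$$
\langle T_1u_0,v_0\rangle=-\frac z3\int_0^1\big(\mathfrak b(\eta u,v)-\mathfrak b_0(u,\eta v)\big)ds .
$$
On $\operatorname{supp}\eta$ the coefficients of the two forms differ by at most $C\ell\varrho$, and $h|\nabla\eta|\le C\ell\varrho$. So the integrand is bounded by
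$$
C\ell\int_{\operatorname{supp}\eta}\varrho\,(|u|+|Pu|)(|v|+|Pv|)\,dx .
$$
Now $\varrho\le e^\varrho$ and (2.1) give $T_1=O(hS^2)$.

Finally,
$$
T^3\eta-\eta T_0^3=T^2T_1+TT_1T_0+T_1T_0^2 .
$$
Each term has two Hilbert–Schmidt factors, and $\varrho\le C$ on $Q$. After multiplication by $1_Q$ on both sides, the trace norm is therefore at most $ChS^{2+d}\le ChS^2h^{-d}|Q|$. ∎

### 2.2. Freezing the magnetic field

Now let $g^{jk}$ be constant and $A_g=\sum g^{jk}P_jP_k$ on $\mathbb R^d$. Define a measure $\gamma_x$ by
$$
\hat\gamma_x(\sigma)=h^de^{-zA_g}(x,x)-\mathcal K,
$$
where $\mathcal K$ is computed from this constant metric and $F(x)$.

**Proposition 2.2.** *There is a dyadic number $S_x$, independent of the constant metric, such that for all $S$*
$$
\|\rho_S*\gamma_x\|_\infty\le ChS^{1+d/2},
\tag{2.2}
$$
$$
\int_{|\sigma|\le2S}|\hat\gamma_x|^2d\sigma\le Ch^2S^{2+d}\big(S^{-1}+\min(S/S_x,\,S_x/S)\big).
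\tag{2.3}
$$

*Proof.* (a) *Rescaling.* Move the point to the origin, make the metric Euclidean, and dilate by $h^{-1}$. We obtain $H=(D-a)^2$ with a field $b$ satisfying
$$
|b|\le C,\qquad|\nabla b|\le Ch,\qquad|\nabla^2b|\le Ch^2 .
$$
Use the radial gauge about the origin. Taylor's formula for $b$ gives $a=a_0+a_1+a_2$, where $a_0$ is linear, $a_1$ is a homogeneous quadratic polynomial, and $|a_2|+|x||\nabla a_2|\le Ch^2|x|^3$.

Put $\Pi=D-a_0$, $H_0=\Pi^2$, $W=H-H_0$ and $W_1=-a_1\cdot\Pi-\Pi\cdot a_1$. Pointwise,
$$
\begin{aligned}
|Wv|&\le Ch\big(|x|^2|\Pi v|+|x||v|\big)+Ch^2|x|^4|v|,\\
|(W-W_1)v|&\le Ch^2\langle x\rangle^4\big(|\Pi v|+|v|\big).
\end{aligned}
\tag{2.4}
$$

Let $u=e^{-H/2}\delta$ and $u_0=e^{-H_0/2}\delta$. Up to the factor $\sqrt g$, the measure $\gamma_x$ is the difference of the spectral measures of $(H,u)$ and $(H_0,u_0)$.

By Mehler's formula $e^{-sH_0}\delta$ is a centred Gaussian of width $\asymp s^{1/2}$. Thus $We^{-sH_0}\delta$ is $O(h)$ in $L^1$ for $s\le\frac14$, and in $L^2$ for $\frac14\le s\le\frac12$. Duhamel's formula and the diamagnetic $L^1\to L^2$ bound for $e^{-H/4}$ give $\|u-u_0\|\le Ch$.

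So replacing $u$ by $u_0$ changes $\gamma_x$ by a measure of total variation $O(h)$, which is admissible in (2.2) and (2.3). It remains to compare the spectral measures $m$ of $(H,u_0)$ and $m_0$ of $(H_0,u_0)$.

(b) *The constant field.* Let $f$ be the least singular value of $\mu hF(x)$. Put
$$
(L,\Delta)=\begin{cases}\big(\min(S,1+f^{-1}),\ 1+fS\big),&d=4,\\ (S,\ S^{1/2}),&d=5,\\ (S,\ S),&d\ge6.\end{cases}
$$
The number $L$ will bound the distance travelled in time $S$, and $\Delta$ the density of states at resolution $1/S$. For $d=4$ the point is that a large density of states forces confinement. In all cases
$$
L^2\Delta\le CS^{d/2},\qquad L^4\Delta\le CS^d .
\tag{2.5}
$$

For intervals $I$ of length $1/S$ we claim that
$$
\|1_I(H_0)v\|^2\le C\Delta S^{-1}\|\langle x\rangle^2v\|^2 .
\tag{2.6}
$$
This is trivial for $d\ge6$. Otherwise separate variables, $H_0=H'+H''$.

- For $d=4$, let $H'$ be the planar Landau operator with the smaller frequency, which is $\asymp f$. The kernel of $1_I(H')$ is bounded by $C(|I|+f)$.
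- For $d=5$, take $H'=D_1^2$ along a null direction of $b(0)$. The kernel of $1_I(H')$ is bounded by $C|I|^{1/2}$.

In both cases $\|\langle x'\rangle^{-2}1_I(H')\langle x'\rangle^{-2}\|\le C\Delta/S$ for all translates of $I$. Integrating over the spectral resolution of $H''$ gives (2.6). In particular $[m_0]_S\le C\Delta$.

By (1.5), (2.6) and the Cauchy–Schwarz inequality, for any interval $J$ of length $S$,
$$
\int_J|\langle e^{-i\sigma H_0}v,v'\rangle|^2d\sigma\le C\Delta\|\langle x\rangle^2v\|^2\|v'\|^2 .
\tag{2.7}
$$

Next, the Heisenberg equations for $H_0$ give
$$
\Pi(\sigma)=e^{2\sigma b_0}\Pi,\qquad x(\sigma)=x+2\int_0^\sigma e^{2sb_0}ds\;\Pi,
$$
where $b_0=\pm b(0)$ is skew-symmetric. The last integral has norm at most $CL(1+|\sigma|/S)$. Let $p$ be one of the operators $x^\alpha$, $x^\alpha\Pi_j$ with $|\alpha|\le4$. Then
$$
pe^{-i\sigma H_0}u_0=\sum_lc_l(\sigma)e^{-i\sigma H_0}v_l,\qquad|c_l(\sigma)|\le CL^{|\alpha|}(1+|\sigma|/S)^4,
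$$
with finitely many $v_l$, bounded in the Schwartz space. Let
$$
G_0=(H_0-\lambda-i/S)^{-1}=i\int_0^\infty e^{i\sigma\lambda-\sigma/S}e^{-i\sigma H_0}d\sigma
$$
and
$$
\Sigma(\lambda)=\sum_pL^{-|\alpha|}\big(\|pG_0u_0\|+\|pG_0^*u_0\|\big).
$$
Splitting the time integral into intervals of length $S$ and using (2.7), we get the first of the bounds
$$
\sup_\lambda\Sigma^2\le CS\Delta,\qquad\int\Sigma^2d\lambda\le CS .
\tag{2.8}
$$
The second follows from Plancherel's theorem.

(c) *Small $S$.* Put $\theta(S)=hSL^2$, and let $S_x$ be the largest $S$ with $\theta\le1$. Then $\theta(S_x)\ge\frac18$, and $\theta(S)\le S/S_x$ for $S\le S_x$.

For such $S$ let $G=(H-\lambda-i/S)^{-1}$ and $\Gamma(\lambda)=\langle(G-G_0)u_0,u_0\rangle$. The vectors $G_0u_0$ and $G_0^*u_0$ are even Schwartz functions, whereas $W_1$ changes parity. So $W_1$ drops out of the first-order term of the resolvent expansion:
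$$
\Gamma=-\langle(W-W_1)G_0u_0,G_0^*u_0\rangle+\langle GWG_0u_0,WG_0^*u_0\rangle .
$$
From (2.4), $\|G\|\le S$ and $hL^2\le1$ we get $|\Gamma|\le Ch^2L^4S\Sigma^2=C\theta^2\Sigma^2/S$.

The Fourier transform of $\operatorname{Im}\Gamma$ is $\pi e^{-|\sigma|/S}(\hat m-\hat m_0)$. Also, $e^{|\sigma|}\hat\rho(\sigma)$ is the Fourier transform of an integrable function. Therefore (2.8) gives
$$
\|\rho_S*(m-m_0)\|_\infty\le C\theta^2\Delta,\qquad\int_{|\sigma|\le2S}|\hat m-\hat m_0|^2d\sigma\le C\theta^4\Delta .
\tag{2.9}
$$
By (2.5),
$$
\theta\Delta\le ChS^{1+d/2},\qquad\theta^2\Delta\le Ch^2S^{2+d}.
\tag{2.10}
$$
This proves (2.2) and (2.3) for $S\le S_x$.

(d) *Large $S$.* By (2.9) and (1.7), $[m]_{S_x}+[m_0]_{S_x}\le C\Delta(S_x)$. For $S\ge S_x$, (1.5) and (1.7) then bound both left-hand sides of (2.9) by $C(S/S_x)\Delta(S_x)$. It remains to apply (2.10) at $S_x$, where $\theta\asymp1$. ∎

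### 2.3. Short-range estimates

Let $Z_\Omega(\sigma,t)$ and $Z^0_\Omega(\sigma,t)$ correspond to the potential $V+t\cdot\Phi$.

**Corollary 2.3.** *Let $S\le4h^{-1/2}$, and let $\Omega$ be a dyadic cube of side at least $2hS$. For $|\sigma|\le2S$,*
$$
Z_\Omega-Z^0_\Omega=\int_\Omega e^{-zt\cdot\Phi(x)}\Big(\psi(x)e^{-zV(y)}\hat\gamma_x(\sigma)+q(x,\sigma,t)\Big)dx,\qquad|q|\le ChS^2 .
\tag{2.11}
$$
*Here $q$ is holomorphic in $t$ in any fixed complex ball, $y$ is the centre of the cube of Proposition 2.1 containing $x$, and $\gamma_x$ is defined with $g^{jk}(y)$. In particular, for $t=0$,*
$$
\|\beta_S*(\nu_\Omega-\nu_\Omega^0)\|_\infty\le C|\Omega|\,hS^{1+d/2}.
\tag{2.12}
$$

*Proof.* Apply Proposition 2.1 to each small cube. On that cube $e^{zt\cdot(\Phi(x)-\Phi(y))}$ and $e^{z(V(x)-V(y))}$ are $1+O(hS^2)$.

Replacing $g^{jk}(y)$ by $g^{jk}(x)$ multiplies $\sqrt g$ and each $f_j$ by $1+O(hS)$. Since $|b\,\partial_b(b/\sinh zb)|\le C|z|$ for $0<b\le C$, this changes $\mathcal K$ by $O(hS^2)$. This proves (2.11).

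The factor $e^{-zV(y)}$ only translates $\gamma_x$ and multiplies it by a bounded number. So (2.12) follows from (2.2) and $S^3\le S^{1+d/2}$. ∎

## 3. Uniform electric field

In this section the potential is $V+t\cdot\Phi$. Fix $w\in C_0^\infty(\mathbb R^n)$ equal to $1$ for $|t|\le c$, and write $\|G\|_w=\|wG\|_{L^2(dt)}$.

### 3.1. Short-range orthogonality

**Proposition 3.1.** *(i) $\|Z^0(\sigma)\|_w^2\le C|z|^{-d}$ for all $\sigma$.*

*(ii) $\|Z_\Omega(\sigma)\|_w^2\le C|z|^{-d}|\Omega|$ for $|\sigma|\le2h^{-1/2}$ and dyadic $\Omega$ of side at least $h^{2/5}$.*

*(iii) $\displaystyle\int_{|\sigma|\le2h^{-1/2}}\|Z-Z^0\|_w^2\,|z|^{-2}d\sigma\le Ch^2$.*

*Proof.* Suppose that the $t$-derivatives of $a(x,t)$ up to order $d+1$ are bounded by $\bar a(x)$ on $\operatorname{supp}w$. Expand the square and integrate by parts in $t$. Since $\Phi$ is bi-Lipschitz,
$$
\Big\|\int_\Omega e^{-i\sigma t\cdot\Phi(x)}a\,dx\Big\|_w^2\le C\iint_{\Omega\times\Omega}\frac{\bar a(x)\bar a(x')\,dx\,dx'}{(1+|\sigma||x-x'|)^{d+1}}\le C|z|^{-d}\int_\Omega\bar a^2dx .
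$$
This applies directly to $Z^0_\Omega$, and by Cauchy's estimates to (2.11). As $\hat\gamma_x$ and $hS^2$ are bounded, (i) and (ii) follow.

By (2.3), the range $S\le|z|<2S$ contributes to (iii) at most
$$
Ch^2\int_{Q_0}\big(S^{-1}+\min(S/S_x,S_x/S)+S^{3-d}\big)dx .
$$
Since $d\ge4$, the sum over $S$ is $O(h^2)$. ∎

Fix $0\le\phi\in C_0^\infty(\mathbb R)$ equal to $1$ on $[0,c]$. Put
$$
U_\Omega=\widehat{\phi\nu_\Omega}=(2\pi)^{-1}\hat\phi*Z_\Omega,
$$
and define $U^0$ in the same way. Since $\hat\phi$ decays rapidly and $|Z_\Omega|+|Z^0|\le C$, Minkowski's inequality carries Proposition 3.1 over to $U_\Omega$ and $U^0$. In (ii) and (iii) the range becomes $|\sigma|\le h^{-1/2}$.

### 3.2. Long-range orthogonality

**Proposition 3.2.** *Let $h^{-1/10}\ell^{-1}\le|\sigma|\le\ell/h$, and let $\Omega$ be a dyadic cube of side at least $\ell$. Then*
$$
\|U_\Omega(\sigma)\|_w^2\le C\sum_{Q\in\mathcal D_\ell,\ Q\subset\Omega}\|U_Q(\sigma)\|_w^2+O(h^\infty).
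\tag{3.1}
$$

*Proof.* Let $Q\in\mathcal D_\ell$ have centre $y$. Put $Y=\Phi-\Phi(y)$ within distance $C\ell$ of $Q$, and $Y=0$ elsewhere. Then $|Y|\le C\ell$. By Proposition 1.1(ii), replacing $\Phi$ by $\Phi(y)+Y$ changes $U_Q$ by $O(h^\infty)$.

Express the result as a convolution with $\hat\phi(s)$. We may discard $|s|>|\sigma|\ell$, because $|\sigma|\ell\ge h^{-1/10}$. Thus
$$
U_Q(\sigma,t)=e^{-i\sigma t\cdot\Phi(y)}G(t)+O(h^\infty),
$$
$$
G(t)=\frac{h^d}{2\pi}\int_{|s|\le|\sigma|\ell}\hat\phi(s)\,e^{-(1-is)t\cdot\Phi(y)}\operatorname{Tr}\big(\psi1_Qe^{-(z-is)(A+t\cdot Y)}\big)ds .
$$

For self-adjoint $B$, bounded $Y'$ and $\operatorname{Re}\zeta=1$, the Dyson series and Hölder's inequality for Schatten norms give
$$
\|e^{-\zeta(B+Y')}\|_{\rm tr}\le e^{|\zeta|\|Y'\|}\operatorname{Tr}e^{-B}.
$$
Hence $G$ is entire, and $|G(t+it')|\le Ce^{C_1|\sigma|\ell|t'|}$ for $t\in\operatorname{supp}w$ and real $t'$.

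Let $|\xi|\ge2C_1|\sigma|\ell$. In the integral $\int wGe^{-i\xi\cdot t}dt$, shift $t$ to $t-is\xi/|\xi|$, $0\le s\le1$, extending $w$ by its Taylor polynomial of order $N$. The $s$-derivative of the shifted integral is $O(s^Ne^{-s|\xi|/2})$, and its value at $s=1$ is $O(e^{-|\xi|/2})$. So $|\widehat{wG}(\xi)|\le C_N|\xi|^{-N}$.

Consequently, up to $O(h^\infty)$ in $L^2$, the Fourier transform of $wU_Q$ in $t$ is supported in the ball with centre $-\sigma\Phi(y)$ and radius $2C_1|\sigma|\ell$. Since $\Phi$ is bi-Lipschitz, these balls have bounded overlap. Plancherel's theorem gives (3.1). ∎

### 3.3. Tauberian theory

Let $\ell_0$ be the smallest dyadic number with $\ell_0\ge h^{2/5}$. We follow each cube for a time equal to its side, and set
$$
\mathcal E(\ell)=\sum_{Q\in\mathcal D_\ell}\int_{|\sigma|\le\ell/h}\|U_Q(\sigma)\|_w^2\,d\sigma .
$$

**Proposition 3.3.** *$\mathcal E(\ell)\le C\ell^{5/2}$ for $\ell_0\le\ell\le1$.*

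*Proof.* For $|\sigma|\le h^{-1/2}$, (1.3) and Proposition 3.1(ii) give
$$
\sum_{Q\in\mathcal D_\ell}\|U_Q\|_w^2\le C\min(\ell^d,|z|^{-d}).
$$
The integral of this over $\sigma$ is $O(\ell^{d-1})$.

Next, (3.1) with cubes of side $\ell_0$, followed by (1.3), gives
$$
\sum_{Q\in\mathcal D_\ell}\|U_Q\|_w^2\le C\ell_0^d\qquad(h^{-1/2}\le|\sigma|\le\ell_0/h).
\tag{3.2}
$$
So the range $|\sigma|\le\ell_0/h$ contributes at most $C(\ell^{d-1}+\ell_0^{d+1}/h)\le C\ell^{5/2}$.

The measures $\phi\nu_Q$ are positive. By (1.6), we may shrink the range of integration in $\mathcal E(\ell)$ to $|\sigma|\le\ell/(Kh)$ at the cost of a factor $CK$. On each remaining block $\ell'/(2h)<|\sigma|\le\ell'/h$ with $\ell'>\ell_0$, apply (3.1) with cubes of side $\ell'$. We obtain
$$
\mathcal E(\ell)\le C_2K\Big(\ell^{5/2}+\sum_{\ell_0<\ell'\le\ell/K}\mathcal E(\ell')\Big),
$$
with $C_2$ independent of $K$.

Choose $K\ge2$ with $2C_2K^{-3/2}\le\frac12$. Induction on $\ell$ then gives $\mathcal E(\ell)\le2C_2K\ell^{5/2}$. ∎

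### 3.4. Main theorem

**Theorem 3.4.** *Let $d\ge4$, and let the assumptions of Subsection 0.4 hold. Then for all $0<h\le\frac12$ and $0\le\mu\le ch^{-1}$,*
$$
\int_{|t|\le c}\int_{-\infty}^c|\mathsf R(\tau,V+t\cdot\Phi)|^2\,d\tau\,dt\le Ch^{2-2d}.
$$

*Proof.* For $\tau\le c$ we may multiply both measures in (1.4) by $\phi$. By Plancherel's theorem it suffices to show that
$$
\int\|U-U^0\|_w^2\,|z|^{-2}d\sigma\le Ch^2 .
$$
The range $|\sigma|\le h^{-1/2}$ is covered by Proposition 3.1(iii). Outside it, $U^0$ contributes $O(h^{(d+1)/2})$ by Proposition 3.1(i). For $U$ there are three ranges.

- The range $h^{-1/2}\le|\sigma|\le\ell_0/h$ contributes at most $Ch^{1/2}\ell_0^d\le Ch^{21/10}$, by (3.2) with $\ell=1$.
- Each block $\ell/(2h)<|\sigma|\le\ell/h$ with $\ell_0<\ell\le1$ contributes at most $C(h/\ell)^2\mathcal E(\ell)+O(h^\infty)\le Ch^2\ell^{1/2}$, by Propositions 3.2 and 3.3.
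- Each block $K/(2h)<|\sigma|\le K/h$ with $K\ge2$ contributes at most $C(h/K)^2K\mathcal E(1)\le Ch^2/K$, by (1.6).

The sum of these contributions is $O(h^2)$. ∎

**Remark 3.5.** (i) For every $h,\mu$ and $T>0$, the estimate $|\mathsf R|\le Th^{1-d}$ holds outside a set of pairs $(\tau,t)$ of measure at most $CT^{-2}$.

(ii) The frequencies $f_j$, ordered and completed by zeros, are Lipschitz functions. So the theorem includes the generalized Schrödinger–Pauli operators $A-\mu h\sum\mathfrak z_jf_j$ of [Iv1] in our range of $\mu$.

## 4. Random potential

### 4.1. Framework

Fix $\varepsilon\in(0,1]$. For a dyadic cube $Q$ let $\varphi_Q$ be a rescaled copy of a fixed smooth function, equal to $1$ on $3Q$ and supported in the interior of $5Q$. Let $\omega_Q$ be independent random variables on $(-\varepsilon,\varepsilon)$, with density proportional to $\exp(-1/(\varepsilon^2-s^2))$. Put
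$$
W_\omega=\sum_{\rm charts}\ \sum_{j\ge0}\frac{2^{-j}}{(j+1)^2}\sum_{Q\in\mathcal D_{2^{-j}}}\omega_Q\varphi_Q .
\tag{4.1}
$$
For every $\omega$ we have $\|W_\omega\|_{C^1}\le C\varepsilon$. The function $W_\omega$ does not depend on $h$, $\mu$ or the field.

In this section the potential is $V+W_\omega$, and constants may depend on $\varepsilon$. Let $\Lambda=|\log h|$. For $\Lambda^5\le S\le(h\Lambda)^{-1}$, let $\ell_S\le1$ be the smallest dyadic number with
$$
\ell_S\ge\max(\Lambda^5/S,\ \Lambda hS).
\tag{4.2}
$$

### 4.2. Large deviations

**Proposition 4.1.** *With probability $1-O(h^\infty)$ the following holds for each of $m=\nu,\ \nu^0,\ \nu-\nu^0$, all $S$ as above, and all dyadic $\Omega$ of side at least $\ell=\ell_S$:*
$$
\|\beta_S*m_\Omega\|_\infty\le C\Lambda^2\Big(b_S+|\Omega|^{1/2}\min\big(b_S\ell^{-d/2},\,(b_S/\ell)^{1/2}\big)\Big)+h^d,
\tag{4.3}
$$
*where $b_S=\max_{Q\in\mathcal D_\ell}\|\beta_S*m_Q\|_\infty$.*

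*Proof.* Split $\mathcal D_\ell$ into $5^d$ classes, in each of which the cubes $5Q$ are disjoint. Fix one class and condition on all other random variables. Let $m'_Q$ be the measure obtained by setting the variables of this class to zero.

Let $a$ be the coefficient of $\omega_Q\varphi_Q$ in (4.1). Then $c_0\ell\Lambda^{-2}\le a\le1$. On $3Q$ the true potential differs from the modified one by the constant $a\omega_Q$. Since $\ell\ge\Lambda hS$, Proposition 1.1(i) gives
$$
\hat m_Q(\sigma)=e^{-za\omega_Q}\hat m_Q'(\sigma)+O(h^\infty),\qquad|\sigma|\le2S .
$$
For $\nu^0$ this is an exact identity. So, up to $O(h^\infty)$, the numbers $\beta_S*m_Q(\tau)$ equal the independent variables
$$
X_Q=e^{-a\omega_Q}(\beta_S*m'_Q)(\tau-a\omega_Q).
$$

The density of $\omega_Q$ belongs to the Gevrey class of order $2$. Hence $|\mathbb E\,e^{-za\omega_Q}|\le Ce^{-c_0(a|\sigma|)^{1/2}}$. On the support of $\hat\beta_S$ we have $a|\sigma|\ge c_0\Lambda^3$, so $\mathbb EX_Q=O(h^\infty)$.

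Let $b'$ be the maximum of $\|\beta_S*m'_Q\|_\infty$ over the class. It is fixed by the conditioning, and $b'\le Cb_S+O(h^\infty)$. We have $|X_Q|\le Cb'$. By (1.3), also
$$
\mathbb E|X_Q|^2\le Ca^{-1}\|\beta_S*m_Q'\|_{L^2}^2\le Ca^{-1}b'\ell^d .
$$
The sum of the variances over the cubes of the class lying in $\Omega$ is therefore at most
$$
v=C|\Omega|\min\big(b'^2\ell^{-d},\ \Lambda^2b'/\ell\big).
$$
By Bernstein's inequality, with probability at least $1-4e^{-\Lambda^2}$,
$$
\Big|\sum_Q(X_Q-\mathbb EX_Q)\Big|\le C(\Lambda v^{1/2}+\Lambda^2b').
$$
Summing over the classes proves the required bound at a given $\tau$.

By (1.3), $\beta_S*m_\Omega$ has Lipschitz constant $O(S^2)$ and is $O(h^\infty)$ for $|\tau|\ge h^{-1}$. So it suffices to test a grid of $O(h^{-C})$ energies. The number of pairs $(S,\Omega)$ is also $O(h^{-C})$, and a union bound finishes the proof. ∎

### 4.3. Tauberian theory

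**Proposition 4.2.** *On the event of Proposition 4.1, for $m=\nu$ and for $m=\nu^0$,*
$$
[m_Q]_S\le\Lambda^{20}\ell_S^{d-1},\qquad Q\in\mathcal D_{\ell_S}.
\tag{4.4}
$$

*Proof.* We argue by induction on $S$, and write $\ell=\ell_S$. If the maximum in (4.2) is attained by the first term, then (1.3) gives the better bound
$$
[m_Q]_S\le CS\ell^d\le C\Lambda^5\ell^{d-1}.
\tag{4.5}
$$

Otherwise $S\ge h^{-1/2}$. Take $K\asymp\Lambda^4$. By (1.7),
$$
[m_Q]_S\le K[m_Q]_{S/K}\le CK\sum_{S'\le S/K}\|\beta_{S'}*m_Q\|_\infty .
$$
Each term with $S'\le\Lambda^5/\ell$ is at most $C\Lambda^5\ell^{d-1}$, by (1.3).

For the other terms $\ell'=\ell_{S'}\le\ell$, and we apply (4.3) with $\Omega=Q$. The induction hypothesis gives $b_{S'}\le C\Lambda^{20}\ell'^{\,d-1}$, whence
$$
|Q|^{1/2}(b_{S'}/\ell')^{1/2}\le C\Lambda^{10}\ell^{d-1}.
$$
Moreover, either (4.5) applies to $S'$, or $\ell'\le2\ell/K$. In both cases
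$$
b_{S'}\le C(\Lambda^5+\Lambda^{20}K^{-3})\ell^{d-1}\le C\Lambda^8\ell^{d-1}.
$$
So every term is at most $C\Lambda^{12}\ell^{d-1}$. There are $O(\Lambda)$ terms, hence $[m_Q]_S\le C\Lambda^{17}\ell^{d-1}$. For small $h$ this implies (4.4). ∎

### 4.4. Main theorem

**Theorem 4.3.** *Let $d\ge4$, let the assumptions of Subsection 0.4 hold, and define $W_\omega$ by (4.1). There is $p=p(d)$ such that for all $0<h\le\frac12$, $0\le\mu\le ch^{-1}$ and every $N$,*
$$
\mathbb P\Big(\sup_{\tau\le c}|\mathsf R(\tau,V+W_\omega)|>Ch^{1-d}|\log h|^p\Big)\le C_Nh^N .
$$

*Proof.* We work on the event of Proposition 4.1. Let $S_*$ be the largest $S\le(h\Lambda)^{-1}$, so that $\ell_{S_*}=1$. We claim that
$$
\|\beta_S*(\nu-\nu^0)\|_\infty\le C\Lambda^{p-1}hS,\qquad S\le S_* .
\tag{4.6}
$$

For $S<\Lambda^5$ this follows from (2.12).

For $\Lambda^5\le S\le h^{-1/2}$ we have $\ell_S\asymp\Lambda^5/S$. For $m=\nu-\nu^0$, (2.12) gives $b_S\le C\ell_S^dhS^{1+d/2}$. The first alternative in (4.3) then bounds the left-hand side of (4.6) by $C\Lambda^2(\ell_SS)^{d/2}hS$, as required.

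For $h^{-1/2}<S\le S_*$ we treat $\nu$ and $\nu^0$ separately. By (4.4) and the second alternative in (4.3), each contributes at most
$$
C\Lambda^{22}\ell_S^{(d-2)/2}\le C\Lambda^{22}\ell_S\le C\Lambda^{27}hS .
$$
This proves (4.6).

Now insert in (1.4) the decomposition
$$
\kappa=\sum_{S\le S_*}\kappa*\beta_S+(\kappa-\kappa*\rho_{S_*}).
$$
On the support of $\hat\beta_S$, the multiplier $1/z$ agrees with the Fourier transform of a function of $L^1$-norm $O(1/S)$. So by (4.6) the sum contributes $O(\Lambda^ph)$.

The function $\kappa$ is smooth apart from its jump at $0$, and all moments of $\rho$ of positive order vanish. Hence $|\kappa-\kappa*\rho_{S_*}|(\tau)\le C\langle S_*\tau\rangle^{-2}$. By (4.4), the last term contributes at most
$$
CS_*^{-1}\big([\nu]_{S_*}+[\nu^0]_{S_*}\big)\le C\Lambda^{21}h .\qquad∎
$$

Taking $h=k^{-1/2}$ and $\mu=k^{1/2}$, and applying the Borel–Cantelli lemma, we obtain a remainder in Demailly's formula.

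**Corollary 4.4.** *Let $\mathcal L$ be any Hermitian line bundle with a smooth unitary connection over a closed Riemannian manifold of dimension $d\ge4$, and let $V$ be Lipschitz. Let $N_k(\tau)$ count the eigenvalues not exceeding $\tau$ of $k^{-1}\nabla^*\nabla+V+W_\omega$ on $\mathcal L^k$. For almost every $\omega$,*
$$
N_k(\tau)=k^{d/2}\int_M\mathcal N^{\rm MW}(x,\tau)\,dx+O\big(k^{(d-1)/2}\log^pk\big),\qquad k\to\infty,
$$
*locally uniformly in $\tau$. Here $\mathcal N^{\rm MW}$ is taken with $\mu h=1$ and the potential $V+W_\omega$.*

Since $\varepsilon$ is arbitrary, for each connection the potentials with this property are dense in $C^1(M)$.

## 5. Final remarks

### 5.1. Sharpness

**Example 5.1.** The order in Theorem 3.4 is optimal. Let $X=\{|x|<5\}$ be Euclidean, $F=0$, $V=|x|^2$, $\Phi(x)=x$ and $\psi=1_{\{|x|\le4\}}$.

For $|t|\le1$, Agmon's estimates place the eigenvalues below $3$ within $O(h^\infty)$ of the points $(2j+d)h-|t|^2/4$. So $\int e(x,x,\tau)\psi\,dx$ is constant on $\asymp h^{-1}$ disjoint intervals of length $h$ in $[1,2]$. The Weyl term has derivative at least $c_0h^{-d}$ there. Hence $\int_1^2|\mathsf R|^2d\tau\ge c_0h^{2-2d}$ for every such $t$.

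**Example 5.2.** No non-trivial estimate holds for all $(\tau,V)$. Let $M$ be the product of two unit spheres, let $F$ be the sum of their area forms, and take $V=0$, $\psi=1$, $\mu=h^{-1}=k^{1/2}$.

On each sphere $\nabla^*\nabla$ has eigenvalues $(2j+1)k+j(j+1)$, of multiplicity $2k+2j+1$. At $\tau=4+1/k$ the counting function of $A$ equals $(2k+1)^2$, whereas the magnetic Weyl term equals $12k^2$. Thus $|\mathsf R|\asymp h^{-4}$.

### 5.2. Open problems

**Problem 5.3.** Decide whether Theorem 3.4 holds for $d=2,3$. The condition $d\ge4$ was used in (2.5) and in the summations over scales.

**Problem 5.4.** Remove the logarithm from Theorem 4.3, and find a version of it with $C^\infty$ perturbations.

**Problem 5.5.** Extend the results to the Schrödinger–Pauli operator with $\mu h\gg1$.
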